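\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\teta}{\vartheta}
\newcommand{\pip}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\No}{N^{1,2}_0}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}

\begin{document}

\title{Harmonic measure, perimeter, and Poisson kernels of almost every ball in metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
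\maketitle

\tableofcontents

\begin{abstract}
We consider a complete geodesic space with a doubling measure and a $(1,1)$-Poincar\'e inequality. We prove that, for every center and almost every radius, the Cheeger harmonic measure of a ball and its perimeter measure are mutually absolutely continuous. The Poisson kernel is square integrable and is the normal derivative of the Green function. In general, exceptional radii do occur and the exponent $2$ cannot be raised. We deduce that harmonic functions are characterized in $L^2_{\rm loc}$ by a mean value property with respect to the perimeter. We also obtain Hadamard's variational formula when the critical points of the distance have zero capacity, and Gauss--Green formulas that need no Minkowski content condition.
\end{abstract}

\medskip
\noindent{\it Keywords\,}: Gauss--Green formula, Green function, Hadamard's variational formula, harmonic measure, mean value property, metric measure space, perimeter measure, Poisson kernel.

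\section{Introduction}

On a ball in $\R^n$, harmonic measure has a positive density with respect to surface measure, and this density is a normal derivative of the Green function:
\[
d\omega^x=-\frac{\partial G(x,\cdot)}{\partial\nu}\,d\cH^{n-1}.
\]
By a theorem of Dahlberg \cite{Da}, the two measures remain mutually absolutely continuous on Lipschitz domains, with a density in $L^2$.

In metric spaces with a doubling measure and a Poincar\'e inequality, harmonic measure was constructed in \cite{BBS}. Marola, Miranda, and Shanmugalingam \cite{MMS} set out to relate it to the perimeter measure of a ball. They worked with \emph{regular} balls, whose perimeter is given by an inner Minkowski content. They identified harmonic measure with the boundary part $\nu^G$ of the Laplacian of the Green function, and characterized the harmonic functions in $N^{1,2}$ by mean values with respect to $\nu^G$ \cite[Theorems 6.1 and 6.3]{MMS}. Absolute continuity of $\nu^G$ with respect to the perimeter was obtained there only in special cases, chiefly the Heisenberg group, where a ball condition gives a density in $L^1$ \cite[Remark 6.2]{MMS}.

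Our main result, Theorem~\ref{thm:balls}, establishes this relation in every space considered in \cite{MMS}. For every $x_0$ and almost every radius $r$ of a proper ball $B=B_r(x_0)$, and for all poles $x\in B$,
\[
d\omega_B^x=K_B(x,\cdot)\,dP(B,\cdot),\qquad 0<K_B(x,\cdot)\in L^2(P(B,\cdot)).
\]
The kernel is the interior normal trace of $-dG_B(x,\cdot)$, and Dahlberg's reverse H\"older inequality on the whole sphere holds on average over the radii. Theorem~\ref{thm:level} is a version for the sublevel sets of an arbitrary Lipschitz function.

To our knowledge this is new even for Euclidean balls and operators $\diver A\nabla$ with bounded, measurable, symmetric, uniformly elliptic coefficients. The known absolute continuity theorems treat a prescribed domain and impose further conditions on $A$; see for instance \cite{JK,KP,TZ}. Some such condition is necessary, since Caffarelli, Fabes, and Kenig \cite{CFK} and Modica and Mortola \cite{MM} found operators with singular harmonic measure. We say nothing about a prescribed ball, but we show that for any given operator this singularity is confined to a null set of radii.

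We give two applications. First, a function in $L^2_{\rm loc}$ is harmonic as soon as it has the mean value property at the center of almost every ball (Theorem~\ref{thm:mean}). The corresponding statement in \cite{MMS} assumes Sobolev regularity and uses every pole. Second, Hadamard's formula for the variation of the Green function holds whenever the critical points of the distance function have zero capacity (Theorem~\ref{thm:hadamard}).

The proofs rest on the fact that the operator
\[
f\longmapsto\int\chi_{B_r}\,H_{B_r}f\,dr,
\]
where $H$ denotes harmonic extension, is an isometry from a weighted $L^2$ space into the Sobolev space. This operator is due to Hedenmalm and Nieminen \cite{HN}, who named it the Hadamard operator. For $C^2$ families of planar domains they deduced its unitarity from the classical Poisson kernel and Hadamard formula; a version on graphs is given in \cite{HMP}. Related transforms of vector fields, built from nested projections in a smooth setting, appear in the work of Belishev and his collaborators \cite{BK,De}. We argue in the opposite direction to \cite{HN}. We prove the isometry directly, with no regularity of the boundaries, and derive from it the existence and the positivity of the kernel.

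The isometry also gives a Gauss--Green formula with $L^2$ normal traces for solutions of the Dirichlet problem, whose gradients may be unbounded (Theorem~\ref{thm:GG}). For bounded fields, the formula on regular balls \cite[Theorem 5.7]{MMS} was extended to regular domains in \cite{BCM}. Formulas on all sets of finite perimeter are known in $\R^n$ \cite{CTZ}, in stratified groups \cite{CM}, and in RCD spaces \cite{BCM,BPS}. As a complement, Proposition~\ref{prop:bounded} adapts their smoothing method to all sets of finite perimeter in our setting.

\section{Preliminaries}

Our assumptions are those of \cite{MMS}, and \cite{BB} is a general reference. The space $(X,d)$ is complete, geodesic, and has more than one point. The Borel measure $\mu$ is positive and finite on balls and doubling. For every open ball $B=B_r(x)$ and every Lipschitz function $u$,
\[
\int_B|u-u_B|\,d\mu\le Cr\int_Bg_u\,d\mu .
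\]
Here $u_B$ is the mean of $u$ on $B$ and $g_u$ is the minimal weak upper gradient. Closed bounded subsets of $X$ are compact.

We fix a Cheeger differential $u\mapsto du$ on the Newtonian space $N^{1,2}(X)$ \cite{C,FHK}, and any measurable inner product for which $C^{-1}g_u\le|du|\le Cg_u$ a.e. The differential is linear, obeys the Leibniz and chain rules, and $du=0$ a.e.\ on each level set of $u$. The letter $C$ denotes constants that depend only on the constants in these assumptions. We write
\[
\cE(u,v)=\int_X\scal{du}{dv}\,d\mu,\qquad \|u\|=\cE(u,u)^{1/2}.
\]
The space also supports a $(2,2)$-Poincar\'e inequality \cite[Chapter 4]{BB}. Hence, if $u\in N^{1,2}(X)$ vanishes on a subset of $B=B_r(x)$ of measure at least $\gamma\mu(B)$, then
\begin{equation}\label{eq:poinc}
\int_Bu^2\,d\mu\le\frac{Cr^2}{\gamma}\int_B|du|^2\,d\mu .
\end{equation}

The space $\No(U)$ consists of the functions in $N^{1,2}(X)$ that vanish outside $U$ quasieverywhere (q.e.), that is, up to a set of zero $2$-capacity. We call an open set $U$ \emph{admissible} if it is bounded and $\overline U\ne X$. In this case \eqref{eq:poinc} shows that $\|\cdot\|$ is an equivalent norm on $\No(U)$, and we regard $\No(U)$ as a Hilbert space with inner product $\cE$. The compactly supported Lipschitz functions $\Lip_c(U)$ are dense in it.

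A function $u\in N^{1,2}_{\rm loc}(U)$ is \emph{harmonic} if $\cE(u,v)=0$ for all $v\in\Lip_c(U)$. Let $U$ be admissible. For $f\in N^{1,2}(X)$, let $H_Uf$ be the function that is harmonic in $U$ and satisfies $f-H_Uf\in\No(U)$. For $h\in L^2(U)$, define $G_Uh\in\No(U)$ by
\[
\cE(G_Uh,v)=\int_U hv\,d\mu\qquad\text{for all }v\in\No(U).
\]
We use the following known facts.

\begin{enumerate}
\item[(H1)] Harmonic functions have continuous representatives. If $u$ is harmonic in $2B$, then $\sup_Bu^2\le C\mu(B)^{-1}\int_{2B}u^2\,d\mu$. If also $u\ge0$, then $\sup_Bu\le C\inf_Bu$. See \cite{KS}.

\item[(H2)] If $u,v\in N^{1,2}(X)$ are harmonic in $U$ and $u\le v$ q.e.\ outside $U$, then $u\le v$ in $U$. There are probability measures $\omega_U^x$ on $\partial U$, $x\in U$, with $H_Uf(x)=\int f\,d\omega_U^x$ for continuous $f\in N^{1,2}(X)$. For a Borel set $A$, the function $x\mapsto\omega_U^x(A)$ is harmonic. See \cite{BBS}.

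\item[(H3)] Suppose that $B_\rho(y)\setminus U$ contains a ball of radius $\rho/2$ for every $y\in\partial U$ and all small $\rho$. Then each continuous function on $\partial U$ extends to a function that is continuous on $\overline U$ and harmonic in $U$. See \cite{BMS}.

\item[(H4)] The operator $G_U$ has a symmetric kernel $G_U(x,y)$, the Green function. Off the diagonal it is continuous, and harmonic in each variable. See \cite{BM} and \cite[Section 5]{GH}.
\end{enumerate}

It is convenient to spread out a pole. Let $B=B_\rho(x)$. By (H1) and the Hahn--Banach theorem, there is $h_x\in L^2(X)$, vanishing outside $B$, such that
\begin{equation}\label{eq:repr}
\int h_x^2\,d\mu\le\frac{C}{\mu(B)},\qquad \int uh_x\,d\mu=u(x)
\end{equation}
for every harmonic $u\in L^2(B)$. We say that $h_x$ \emph{reproduces $x$ on $B$}. If $\overline B\subset U$, then (H4) gives
\begin{equation}\label{eq:reprG}
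G_Uh_x=G_U(x,\cdot)\qquad\text{in }U\setminus\overline B.
\end{equation}

\section{The perimeter measure and the Hadamard operator}\label{sec:op}

We denote by $|Du|$ the total variation measure of \cite{Mr}, and by $P(E,\cdot)=|D\chi_E|$ the perimeter measure. Fix a nonempty admissible set $\Om$, a Lipschitz function $\pip:X\to\R$, and numbers $a<\inf_\Om\pip$ and $b>\sup_\Om\pip$. Put
\[
\Om_t=\{x\in\Om:\pip(x)<t\},\qquad dm=\chi_\Om|d\pip|^2\,d\mu .
\]
Let $P_t$ be the perimeter measure of $\Om_t$ in $\Om$. It is concentrated on $\Om\cap\partial\Om_t\subset\{\pip=t\}$. The coarea formula \cite[Proposition 4.2]{Mr} states that $|D\pip|=\int_a^bP_t\,dt$ in $\Om$. By \cite[Section 4]{HKLL},
\begin{equation}\label{eq:compare}
C^{-1}g_\pip\,d\mu\le d|D\pip|\le g_\pip\,d\mu .
\end{equation}
Hence $dm=\teta\,d|D\pip|$ in $\Om$ for a bounded, strictly positive Borel function $\teta$, and
\begin{equation}\label{eq:coarea}
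\int f\,dm=\int_a^b\int f\teta\,dP_t\,dt
\end{equation}
for Borel functions $f$ that are nonnegative or $m$-integrable. If $\pip=d(x_0,\cdot)$, then $g_\pip=1$ a.e.\ by \cite{C}, and we can take $C^{-1}\le\teta\le C$.

\begin{remark}\label{rem:regular}
Equality on the right of \eqref{eq:compare} is asserted in \cite[Proposition 4.2]{MMS}, but it can fail \cite[Section 4]{HKLL}. Likewise, almost every ball need not be regular. Following \cite{HKLL}, take $d\mu=(1+\chi_A)\,dx$ on $\R$, where $A\subset(1,2)$ is a Cantor set of positive length. Every ball $B_r(0)$ has perimeter $2$, while its inner Minkowski content is $3$ for a.e.\ $r\in A$. We use only \eqref{eq:compare}, and never assume that a ball is regular.
\end{remark}

Let $\Pi_t$ be the orthogonal projection of $\No(\Om)$ onto $\No(\Om_t)$. Then $\Pi_a=0$, $\Pi_b$ is the identity, and
\[
H_{\Om_t}f=f-\Pi_tf,\qquad G_{\Om_t}h=\Pi_tG_\Om h .
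\]
For $s<t$ we have $\|\Pi_tf-\Pi_sf\|^2=\|\Pi_tf\|^2-\|\Pi_sf\|^2$. So the bounded map $t\mapsto\Pi_tf$ is continuous outside a countable set, and it is Bochner integrable.

For an interval $J=(s,s')\subset(a,b)$, let $\mathbf 1_J$ be the characteristic function of $\{\pip\in J\}$, and set
\[
\eta_J=\int_J\chi_{\{\pip<t\}}\,dt=\min\{(s'-\pip)_+,\,|J|\}.
\]
This function is Lipschitz and $d\eta_J=-\mathbf 1_J\,d\pip$. For $f\in\No(\Om)$ we define
\begin{equation}\label{eq:defQ}
Q_Jf=\eta_Jf-\int_J\Pi_tf\,dt,\qquad Qf=Q_{(a,b)}f .
\end{equation}
Note that $Q_J$ is additive in $J$. By Fubini's theorem, for $h\in L^2(\Om)$,
\begin{equation}\label{eq:weakQ}
\int_\Om h\,Qf\,d\mu=\int_a^b\int_{\Om_t}h\,H_{\Om_t}f\,d\mu\,dt .
\end{equation}

\begin{lemma}\label{lem:incr}
Let $f\in\No(\Om)$ and $J=(s,s')$. Then $Q_Jf$ belongs to $\No(\Om_{s'})$ and is orthogonal to $\No(\Om_s)$. Moreover,
\[
\Bigl|\,\|Q_Jf\|-\|\mathbf 1_Jf\|_{L^2(m)}\Bigr|\le2|J|\,\|f\| .
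\]
\end{lemma}

\begin{proof}
Both terms of $Q_Jf$ belong to $\No(\Om_{s'})$. Let $v\in\No(\Om_s)$. Since $dv=0$ a.e.\ outside $\Om_s$ and $\eta_J=|J|$ in $\Om_s$, we have $\cE(\eta_Jf,v)=|J|\,\cE(f,v)$. Also $\cE(\Pi_tf,v)=\cE(f,v)$ for $t\in J$. Thus $\cE(Q_Jf,v)=0$. Finally,
\[
dQ_Jf=-\mathbf 1_Jf\,d\pip+\eta_J\,df-d\int_J\Pi_tf\,dt .
\]
The first term has $L^2(\mu)$-norm $\|\mathbf 1_Jf\|_{L^2(m)}$, and each of the other two has norm at most $|J|\,\|f\|$.
\end{proof}

\begin{theorem}\label{thm:iso}
The operator $Q$ induces a linear isometry of $L^2(m)$ into $\No(\Om)$. For $J=(s,s')$ and $f\in L^2(m)$,
\begin{equation}\label{eq:inter}
Q(\mathbf 1_Jf)=(\Pi_{s'}-\Pi_s)Qf .
\end{equation}
If $f\in\No(\Om)$, both sides equal $Q_Jf$.
\end{theorem}

\begin{proof}
Let $f\in\No(\Om)$, and divide $J$ into $n$ intervals $J_i$ of equal length. By Lemma~\ref{lem:incr} the functions $Q_{J_i}f$ are pairwise orthogonal. The level sets of $\pip$ are $m$-null. Therefore
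\[
\|Q_Jf\|^2=\sum_i\|Q_{J_i}f\|^2,\qquad
\|\mathbf 1_Jf\|_{L^2(m)}^2=\sum_i\|\mathbf 1_{J_i}f\|_{L^2(m)}^2 .
\]
The lemma and the triangle inequality in $\R^n$ give
\[
\Bigl|\,\|Q_Jf\|-\|\mathbf 1_Jf\|_{L^2(m)}\Bigr|
\le2\|f\|\Bigl(\sum_i|J_i|^2\Bigr)^{1/2}=\frac{2|J|\,\|f\|}{\sqrt n}.
\]
Letting $n\to\infty$, we find that $\|Q_Jf\|=\|\mathbf 1_Jf\|_{L^2(m)}$. The choice $J=(a,b)$ proves the first claim, because $\Lip_c(\Om)$ is dense in $L^2(m)$.

Write $\Pi_J=\Pi_{s'}-\Pi_s$. For $f\in\No(\Om)$, additivity and Lemma~\ref{lem:incr} give $\Pi_JQf=Q_Jf$. By density,
\[
\|\Pi_JQf\|=\|\mathbf 1_Jf\|_{L^2(m)}\qquad\text{for all }f\in L^2(m).
\]
Applied to $f-\mathbf 1_Jf$, this shows that $\Pi_JQf=\Pi_JQ(\mathbf 1_Jf)$. Applied to $\mathbf 1_Jf$, it shows that the projection $\Pi_J$ preserves the norm of $Q(\mathbf 1_Jf)$, and hence fixes this function. This proves \eqref{eq:inter}.
\end{proof}

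The adjoint $Q^*:\No(\Om)\to L^2(m)$ is thus a contraction, and $QQ^*$ is the orthogonal projection onto the closed range of $Q$. We always choose Borel representatives of elements of $L^2(m)$.

\section{Normal traces and Gauss--Green formulas}

We keep the notation of Section~\ref{sec:op}. Given $v\in\No(\Om)$ and $h\in L^2(\Om)$, the function
\[
u_t=v-\Pi_t(v+G_\Om h)
\]
is the weak solution of $\Delta u_t=h$ in $\Om_t$ with $u_t-v\in\No(\Om_t)$. The field $du_t$ changes with $t$, so the coarea formula alone says nothing about its trace on $\partial\Om_t$. The next theorem shows that a single function supplies the traces for almost all $t$.

\begin{theorem}\label{thm:GG}
Let $v\in\No(\Om)$ and $h\in L^2(\Om)$, and define $m$-a.e.
\[
\psi=Q^*(v+G_\Om h)+\frac{\scal{dv}{d\pip}}{|d\pip|^2}.
\]
Then $\|\psi\|_{L^2(m)}\le2\|v\|+\|G_\Om h\|$. For almost every $t$ we have $\psi\teta\in L^2(P_t)$ and
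\begin{equation}\label{eq:GG}
\int_{\Om_t}fh\,d\mu+\int_{\Om_t}\scal{du_t}{df}\,d\mu=\int f\psi\teta\,dP_t
\end{equation}
for all $f\in\Lip_c(\Om)$.
\end{theorem}

\begin{proof}
The norm bound holds because $Q^*$ is a contraction. By the coarea formula and the boundedness of $\teta$, for a.e.\ $t$ the measure $P_t$ is finite and $\psi\teta\in L^2(P_t)$.

Denote the left side of \eqref{eq:GG} by $L_t(f)$, and let $w=v+G_\Om h$. Since $\Pi_t$ is self-adjoint,
\begin{equation}\label{eq:Lt}
L_t(f)=\int_{\Om_t}\bigl(fh+\scal{dv}{df}\bigr)\,d\mu-\cE(w,\Pi_tf).
\end{equation}
The integral of the first term over $t\in(a,b)$ equals
\[
\int_\Om(b-\pip)\bigl(fh+\scal{dv}{df}\bigr)\,d\mu
=\cE\bigl(w,(b-\pip)f\bigr)+\int_\Om f\scal{dv}{d\pip}\,d\mu .
\]
So, by \eqref{eq:defQ},
\begin{equation}\label{eq:intL}
\int_a^bL_t(f)\,dt=\cE(w,Qf)+\int_\Om f\scal{dv}{d\pip}\,d\mu=\int f\psi\,dm .
\end{equation}

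Let $\beta:\R\to\R$ be Lipschitz. On $\Om_t$ the function $(\beta(\pip)-\beta(t))f$ agrees with $(\beta(\min\{\pip,t\})-\beta(t))f$, which lies in $\No(\Om_t)$. Since $L_t$ vanishes on $\No(\Om_t)$, we get $L_t(\beta(\pip)f)=\beta(t)L_t(f)$. We apply \eqref{eq:intL} to $\beta(\pip)f$ and use \eqref{eq:coarea}:
\[
\int_a^b\beta(t)L_t(f)\,dt=\int_a^b\beta(t)\int f\psi\teta\,dP_t\,dt .
\]
As $\beta$ is arbitrary, \eqref{eq:GG} holds for each fixed $f$ and a.e.\ $t$. The space $\Lip_c(\Om)$ is separable in the norm $\sup|f|+\|f\|$, and both sides of \eqref{eq:GG} are continuous in this norm. Hence the exceptional set can be chosen independently of $f$.
\end{proof}

For bounded fields no level needs to be excluded. The following result is not used later. Let $E^1$ and $E^0$ be the sets where $E$ has density $1$ and $0$, and let $\partial^*E=X\setminus(E^0\cup E^1)$. Let $\cH$ be the codimension one Hausdorff measure, built from coverings by balls with the gauge $\mu(B_r)/r$. If $E$ has finite perimeter, then by \cite[Theorem 5.3]{A}
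\begin{equation}\label{eq:ambrosio}
\cH(A\cap\partial^*E)\le CP(E,A)\qquad\text{for all Borel sets }A.
\end{equation}

\begin{proposition}\label{prop:bounded}
Let $\vec F$ be a bounded measurable field on an open set $U$. Suppose that a finite signed Radon measure $\diver\vec F$ satisfies $\int f\,d\diver\vec F=-\int\scal{\vec F}{df}\,d\mu$ for all $f\in\Lip_c(U)$. If $E\Subset U$ has finite perimeter, there is a Borel function $\tau$ with $|\tau|\le C\|\vec F\|_\infty$ such that
\[
\int_{E^1}f\,d\diver\vec F+\int_E\scal{\vec F}{df}\,d\mu=\int f\tau\,dP(E,\cdot)
\]
for all bounded $f\in N^{1,2}(U)$.
\end{proposition}

\begin{proof}
We may assume $\|\vec F\|_\infty=1$. Let $A\subset U$ be compact with $\cH(A)<\infty$. Cover it by finitely many balls $B_i$ that meet $A$, with radii $r_i<\eps$ and $\sum_i\mu(B_i)/r_i\le\cH(A)+\eps$. Testing with $\max_i(1-\dist(\cdot,B_i)/r_i)_+$ and letting $\eps\to0$ gives $|\diver\vec F(A)|\le C\cH(A)$. By the Hahn decomposition and inner regularity, $|\diver\vec F|\le C\cH$.

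Now let $B_i$ be the balls of radius $\eps$ centered at a maximal $\eps$-separated subset of $X$. Take a $C/\eps$-Lipschitz partition of unity $(\zeta_i)$ subordinate to $(2B_i)$, and put $\chi_\eps=\sum_i(\chi_E)_{B_i}\zeta_i$. Then $0\le\chi_\eps\le1$, and $\chi_\eps\to\chi_{E^1}$ pointwise outside $\partial^*E$. The Poincar\'e inequality gives $|d\chi_\eps|\le CP(E,4B_i)/\mu(B_i)$ a.e.\ in $B_i$.

Let $f\in\Lip_c(U)$. Testing with $f\chi_\eps$, we see that the left side $L(f)$ of the asserted formula equals
\[
-\lim_{\eps\to0}\Bigl(\int_{\partial^*E}f\chi_\eps\,d\diver\vec F+\int f\scal{\vec F}{d\chi_\eps}\,d\mu\Bigr).
\]
We bound the first term by \eqref{eq:ambrosio}. For the second we use the bounded overlap of the balls $4B_i$ and the uniform continuity of $f$. The result is $|L(f)|\le C\int|f|\,dP(E,\cdot)$, and duality provides $\tau$.

A bounded $f\in N^{1,2}(U)$ can be cut off outside a neighborhood of $\overline E$, and then approximated in norm and q.e.\ by uniformly bounded functions in $\Lip_c(U)$. Sets of zero $2$-capacity have zero $1$-capacity and hence are $\cH$-null \cite{HK}, so the formula passes to the limit.
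\end{proof}

\section{Poisson kernels and the Green function}

We return to the setting of Section~\ref{sec:op}. We write $\omega_t^x$ and $G_t(x,y)$ for the harmonic measure and the Green function of $\Om_t$.

\begin{theorem}\label{thm:level}
Let $\Om$ be admissible and let $\pip$ be Lipschitz. For almost every $t$ the following hold.
\begin{enumerate}
\item[(1)] For every $x\in\Om_t$ there is $K_t(x,\cdot)\in L^2(P_t)$ such that $d\omega_t^x=K_t(x,\cdot)\,dP_t$ in $\Om$.
\item[(2)] If $A\subset\Om$ is a Borel set and $\omega_t^x(A)=0$ for all $x\in\Om_t$, then $P_t(A)=0$.
\item[(3)] For every $x\in\Om_t$ and $f\in\Lip_c(\Om)$,
\[
\int fK_t(x,\cdot)\,dP_t=-\lim_{\eps\to0^+}\frac1\eps\int_{\Om_t\setminus\Om_{t-\eps}}f\,\scal{dG_t(x,\cdot)}{d\pip}\,d\mu .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
For $h\in L^2(\Om)$ put $k^h=Q^*G_\Om h$. We apply Theorem~\ref{thm:GG} with $v=0$. By \eqref{eq:Lt}, the left side of \eqref{eq:GG} is then $\int_{\Om_t}h\,H_{\Om_t}f\,d\mu$. Thus, for a.e.\ $t$,
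\begin{equation}\label{eq:sweep}
\int_{\Om_t}h(y)\,\omega_t^y(A)\,d\mu(y)=\int_Ak^h\teta\,dP_t\qquad\text{for all Borel }A\subset\Om .
\end{equation}

Let $(B_j)$ enumerate the balls with center in a fixed countable dense set, rational radius, and $2B_j\subset\Om$. Let $k_j=k^h$ for $h=\chi_{B_j}$, and
\[
Z=\{z\in\Om:k_j(z)=0\text{ for all }j\}.
\]
For every $j$,
\[
\int_{B_j}Q\chi_Z\,d\mu=\cE(G_\Om\chi_{B_j},Q\chi_Z)=\int_Zk_j\,dm=0 .
\]
By Lebesgue's differentiation theorem, $Q\chi_Z=0$. Since $Q$ is an isometry, $m(Z)=0$.

In view of \eqref{eq:coarea}, almost every $t$ has the following properties: $P_t$ is finite, $P_t(Z)=0$, and for every $j$ we have $k_j\teta\in L^2(P_t)$ and \eqref{eq:sweep} holds with $h=\chi_{B_j}$. Fix such a $t$.

Given $x\in\Om_t$, choose $j$ with $x\in B_j$ and $2B_j\subset\Om_t$. Harnack's inequality gives, for Borel sets $A\subset\Om$,
\[
\omega_t^x(A)\le\frac{C}{\mu(B_j)}\int_{B_j}\omega_t^y(A)\,d\mu(y)=\frac{C}{\mu(B_j)}\int_Ak_j\teta\,dP_t .
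\]
This proves (1).

Let $A$ be as in (2). Applying \eqref{eq:sweep} to the Borel subsets of $A$, we see that each $k_j$ vanishes $P_t$-a.e.\ in $A$. So $P_t(A\setminus Z)=0$, and (2) follows.

For (3), let $h_x$ reproduce $x$ on a ball $B$ with $\overline B\subset\Om_t$. Put
\[
\zeta_\eps=\min\{1,(\pip-t+\eps)_+/\eps\}.
\]
Then $f\zeta_\eps=f$ on $\partial\Om_t$, and $\zeta_\eps=0$ near $\overline B$ when $\eps$ is small. By \eqref{eq:repr} and \eqref{eq:reprG},
\begin{align*}
\int f\,d\omega_t^x
&=\int h_x\bigl(f\zeta_\eps-\Pi_t(f\zeta_\eps)\bigr)\,d\mu=-\cE(G_{\Om_t}h_x,f\zeta_\eps)\\
&=-\int_{\Om_t\setminus\Om_{t-\eps}}\Bigl(\frac f\eps\scal{dG_t(x,\cdot)}{d\pip}+\zeta_\eps\scal{dG_t(x,\cdot)}{df}\Bigr)\,d\mu .
\end{align*}
The contribution of the last term tends to zero by dominated convergence.
\end{proof}

We record a consequence of \eqref{eq:repr} and \eqref{eq:sweep}. If $h_x$ reproduces $x$ on a ball contained in $\Om_s$, then
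\begin{equation}\label{eq:kernel}
K_t(x,\cdot)=\teta\,Q^*G_\Om h_x\qquad P_t\text{-a.e., for a.e.\ }t>s .
\end{equation}

We can now prove the main theorem.

\begin{theorem}\label{thm:balls}
Let $x_0\in X$, $B_r=B_r(x_0)$, and $r_0=\sup_{y\in X}d(x_0,y)$. For almost every $r\in(0,r_0)$ and every $x\in B_r$, the measures $\omega_{B_r}^x$ and $P(B_r,\cdot)$ are mutually absolutely continuous. The Poisson kernel
\[
K_{B_r}(x,\cdot)=\frac{d\omega^x_{B_r}}{dP(B_r,\cdot)}
\]
belongs to $L^2(P(B_r,\cdot))$. It is the interior normal trace of $-dG_{B_r}(x,\cdot)$, in the sense of Theorem~\ref{thm:level}\,(3) with $\pip=d(x_0,\cdot)$. If $0<3R<r_0$, then
\begin{equation}\label{eq:L2}
\int_R^{2R}\int K_{B_r}(x_0,\cdot)^2\,dP(B_r,\cdot)\,dr\le\frac{CR^2}{\mu(B_R)} .
\end{equation}
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:level} with $\pip=d(x_0,\cdot)$ and $\Om=B_{R_i}$, where $R_i$ increases strictly to $r_0$. For $0<r<R_i$ we have $\Om_r=B_r$ and $\partial B_r\subset\Om$. Balls in a geodesic space are connected. So, by Harnack's inequality, $\omega_{B_r}^x(A)$ vanishes for one $x\in B_r$ only if it vanishes for all of them. This proves everything except \eqref{eq:L2}.

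Take $\Om=B_{2R}$, and let $h$ reproduce $x_0$ on $B_R$. By \eqref{eq:kernel}, \eqref{eq:coarea}, and $\teta\le C$, the left side of \eqref{eq:L2} is at most $C\|G_\Om h\|^2$. There is a point $y$ with $d(x_0,y)=3R$, and $G_\Om h$ vanishes on $B_R(y)\subset B_{4R}$. Hence \eqref{eq:poinc} and \eqref{eq:repr} give
\[
\|G_\Om h\|^2=\int h\,G_\Om h\,d\mu\le\frac{CR}{\mu(B_R)^{1/2}}\,\|G_\Om h\| .\qedhere
\]
\end{proof}

\begin{remark}
The limit in Theorem~\ref{thm:level}\,(3) is the one that defines the interior normal trace of a bounded field in \cite{MMS}. Also, $\int_R^{2R}P(B_r,X)\,dr\le\mu(B_{2R})$, so \eqref{eq:L2} and the Cauchy--Schwarz inequality give
\[
\frac1R\int_R^{2R}\Bigl(P(B_r,X)\int K_{B_r}(x_0,\cdot)^2\,dP(B_r,\cdot)\Bigr)^{1/2}dr\le C .
\]
The integrand is the ratio of the $L^2$-mean of the kernel to its $L^1$-mean. This is the averaged reverse H\"older inequality mentioned in the introduction.
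\end{remark}

\subsection{Hadamard's variational formula}

Hadamard's formula expresses that the isometry $Q$ is onto. This can fail, and the obstruction lies in the critical points of $\pip$.

\begin{definition}
A point $z$ is \emph{noncritical} for $\pip$ if there is $\delta>0$ such that
\begin{equation}\label{eq:ascent}
\sup_{B_\rho(y)}\pip>\pip(y)+\delta\rho\qquad\text{for }0<\rho<\delta
\end{equation}
whenever $y\in B_\delta(z)$. The remaining points form the closed set of \emph{critical} points.
\end{definition}

\begin{proposition}\label{prop:onto}
If the set $S$ of critical points of $\pip$ in $\Om$ has zero $2$-capacity, then $Q$ maps $L^2(m)$ onto $\No(\Om)$.
\end{proposition}

\begin{proof}
Suppose first that \eqref{eq:ascent} holds for all $y\in\Om$ with one $\delta$. Let $\ell\ge\delta$ be a Lipschitz constant of $\pip$, and let $C'$ denote constants that may also depend on $\delta$ and $\ell$. We claim that for $0<\eps<\delta^2/4$, all $t$, and all $w\in\No(\Om_t)$,
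\begin{equation}\label{eq:strip}
\int_{\{\pip>t-2\eps\}}w^2\,d\mu\le C'\eps^2\|w\|^2 .
\end{equation}
Put $\rho=4\eps/\delta$, and take a maximal $\rho$-separated set $\{z_j\}$ in $\Om\cap\{\pip>t-2\eps\}$. By \eqref{eq:ascent} there are $y_j\in B_\rho(z_j)$ with $\pip(y_j)>t+2\eps$. Then $w=0$ a.e.\ on $B_{2\eps/\ell}(y_j)\subset B_{2\rho}(z_j)$. We apply \eqref{eq:poinc} on the balls $B_{2\rho}(z_j)$, which have bounded overlap, and sum to get \eqref{eq:strip}.

Now let $w\in\No(\Om)$. Put $\eps=(b-a)/n$ and $t_i=a+i\eps$, with $n$ so large that $\eps<\delta^2/4$ and $\Om_{t_1}=\emptyset$. For $1\le i\le n-1$ let
\[
J_i=(t_{i-1},t_i),\qquad w_i=(\Pi_{t_{i+1}}-\Pi_{t_i})w ,
\]
and set $q_n=\eps^{-1}\sum_i\mathbf 1_{J_i}w_i$. The functions $w_i$ are orthogonal and sum to $w$. By \eqref{eq:strip} with $t=t_{i+1}$,
\[
\|q_n\|_{L^2(m)}^2\le C'\sum_i\|w_i\|^2=C'\|w\|^2 .
\]
Since $\Pi_tw_i=0$ for $t\in J_i$, Theorem~\ref{thm:iso} and \eqref{eq:defQ} give $Qq_n=\eps^{-1}\sum_i\eta_{J_i}w_i$. Hence
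\[
|w-Qq_n|\le\sum_i\chi_{\{t_{i-1}<\pip<t_{i+1}\}}|w_i|\qquad\text{a.e.}
\]
At most two terms are nonzero at any point, so \eqref{eq:strip} shows that $\|w-Qq_n\|_{L^2(\mu)}\le C'\eps\|w\|$. A subsequence of $(q_n)$ converges weakly in $L^2(m)$ to some $q$, and then $Qq=w$.

In the general case, exhaust $\Om\setminus S$ by increasing open sets $U_j\Subset\Om\setminus S$. By compactness the first case applies to $U_j$. So the isometry $Q_j$ associated with $U_j$ and $\pip$ is onto. Let $0\le h\in L^2(\Om)$ and $0\le f\in\Lip_c(U_j)$. The comparison principle gives $0\le H_{U_j\cap\Om_t}f\le H_{\Om_t}f$. By \eqref{eq:weakQ},
\[
0\le\int h\,Q_jf\,d\mu\le\int h\,Qf\,d\mu .
\]
As $f$ is arbitrary, $0\le Q_j^*G_{U_j}h\le Q^*G_\Om h$ holds $m$-a.e.\ in $U_j$. Since $Q_j$ is unitary, it follows that
\[
\|G_{U_j}h\|\le\|Q^*G_\Om h\|_{L^2(m)} .
\]
The function $G_{U_j}h$ is the projection of $G_\Om h$ onto $\No(U_j)$. The union of these spaces is dense in $\No(\Om\setminus S)=\No(\Om)$. Letting $j\to\infty$, we obtain $\|G_\Om h\|\le\|QQ^*G_\Om h\|$, so $G_\Om h$ lies in the range of $Q$. A function $w$ orthogonal to that range therefore satisfies $\int hw\,d\mu=0$ for all such $h$, and so $w=0$.
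\end{proof}

\begin{theorem}\label{thm:hadamard}
Let $a\le r<R\le b$ and $x,y\in\Om_r$. Then $(G_R-G_r)(x,\cdot)$ extends harmonically across $x$, and
\[
\int_r^R\int K_t(x,\cdot)^2\,\frac{dP_t}{\teta}\,dt\le(G_R-G_r)(x,x).
\]
If the critical points of $\pip$ in $\Om$ form a set of zero $2$-capacity, then
\begin{equation}\label{eq:hadamard}
(G_R-G_r)(x,y)=\int_r^R\int K_t(x,\cdot)K_t(y,\cdot)\,\frac{dP_t}{\teta}\,dt .
\end{equation}
\end{theorem}

\begin{proof}
Let $h_x$ and $h_y$ reproduce $x$ and $y$ on balls with closures in $\Om_r$. Put $w_x=(\Pi_R-\Pi_r)G_\Om h_x$, and define $w_y$ in the same way. These functions are harmonic in $\Om_r$, so
\[
\cE(w_x,w_y)=\cE(w_x,G_\Om h_y)=\int w_xh_y\,d\mu=w_x(y).
\]
By symmetry this number also equals $w_y(x)$, so it does not depend on the choice of $h_x$. If $y\ne x$, we may take the ball about $x$ small, and \eqref{eq:reprG} gives $w_x(y)=G_R(x,y)-G_r(x,y)$. Thus $w_x$ is the required harmonic extension.

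Taking adjoints in \eqref{eq:inter} gives $Q^*w_x=\mathbf 1_{(r,R)}Q^*G_\Om h_x$. By \eqref{eq:kernel} and \eqref{eq:coarea}, the right side of \eqref{eq:hadamard} equals
\[
\int Q^*w_x\,Q^*w_y\,dm=\cE(QQ^*w_x,w_y).
\]
The inequality follows because $QQ^*$ is an orthogonal projection. The identity follows from Proposition~\ref{prop:onto}.
\end{proof}

\section{Harmonicity and mean values with respect to the perimeter}

By Theorem~\ref{thm:balls} and the coarea formula, changing a function on a $\mu$-null set alters its means over the spheres about a given center only for a null set of radii. So the mean value property makes sense without Sobolev regularity or continuity.

\begin{theorem}\label{thm:mean}
Let $V\subsetneq X$ be open, let $\varrho(x)=\dist(x,X\setminus V)$, and let $u\in L^2_{\rm loc}(V)$ be a Borel function.
\begin{enumerate}
\item[(1)] If $u$ is harmonic and continuous, then for every $x_0\in V$, almost every $r<\varrho(x_0)$, and every $x\in B=B_r(x_0)$,
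\begin{equation}\label{eq:mean}
u(x)=\int_{\partial B}u\,K_B(x,\cdot)\,dP(B,\cdot).
\end{equation}
The exceptional radii do not depend on $u$.
\item[(2)] Suppose that for $\mu$-almost every $x_0\in V$, the identity \eqref{eq:mean} holds at $x=x_0$ for almost every $r<\varrho(x_0)$. Then $u$ agrees a.e.\ with a harmonic function.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), cut $u$ off outside a neighborhood of $\overline B$, and use (H2) and Theorem~\ref{thm:balls}.

For (2), let $V_R=\{\varrho>3R\}$. For $x\in V_R$ define
\[
A_Rf(x)=\frac1R\int_R^{2R}\int f\,d\omega^x_{B_r(x)}\,dr .
\]
By \eqref{eq:kernel} and \eqref{eq:coarea}, we have $A_Rf(x)=\int fp_x\,d\mu$ for a probability density $p_x$ that vanishes outside the annulus $\{R<d(x,\cdot)<2R\}$. By Theorem~\ref{thm:balls}, $p_x>0$ a.e.\ in this annulus, and
\begin{equation}\label{eq:px}
\int p_x^2\,d\mu\le\frac{C}{\mu(B_R(x))} .
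\end{equation}

We first show that $A_Ru$ is continuous at each $x\in V_R$. Approximate $u$ in $L^2(B_{3R}(x))$ by functions $f\in\Lip_c(B_{3R}(x))$. By \eqref{eq:px} and the doubling property, the functions $A_Rf$ approximate $A_Ru$ uniformly near $x$. So it suffices to treat $A_Rf$.

We use the projections $\Pi_t$ associated with $\Om=B_{3R}(x)$ and $\pip=d(x,\cdot)$. Let $x_j\to x$ and $\eps_j=d(x,x_j)$. Let $r\in(R,2R)$ be a continuity point of $t\mapsto\Pi_tf$. For large $j$,
\[
B_{r-\eps_j}(x)\subset B_r(x_j)\subset B_{r+\eps_j}(x)\subset\Om .
\]
Hence the projection of $f$ onto $\No(B_r(x_j))$ is within $\|\Pi_{r+\eps_j}f-\Pi_{r-\eps_j}f\|$ of $\Pi_{r-\eps_j}f$, and so it converges to $\Pi_rf$. Thus $H_{B_r(x_j)}f\to H_{B_r(x)}f$ in $L^2$, and by (H1) uniformly near $x$. It follows that
\[
H_{B_r(x_j)}f(x_j)\to H_{B_r(x)}f(x)
\]
for all but countably many $r\in(R,2R)$. Dominated convergence gives $A_Rf(x_j)\to A_Rf(x)$.

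By hypothesis, $u=A_Ru$ a.e.\ in $V_R$ for every $R$. Therefore $u$ has a continuous representative in $V$. Passing to it does not change $A_Ru$, so we may assume that $u$ is continuous and that $u=A_Ru$ everywhere in $V_R$.

We finish with the classical maximum principle argument. Given $x_0\in V$ and $0<2s<\varrho(x_0)$, let
\[
U=\{y:\dist(y,X\setminus B_{2s}(x_0))>s\}.
\]
Then $x_0\in U\Subset V$. For $y\in\partial U$, take a geodesic from $y$ to a nearest point of $X\setminus B_{2s}(x_0)$. If $\rho<s$, the ball of radius $\rho/2$ centered on this geodesic at distance $\rho/2$ from $y$ lies in $B_\rho(y)\setminus U$. So (H3) gives $w\in C(\overline U)$, harmonic in $U$, with $w=u$ on $\partial U$.

By (1), the function $v=u-w$ satisfies $v(x)=A_Rv(x)$ for each $x\in U$ and all small $R$. Suppose that $v$ attains a positive maximum over $\overline U$ at $x$. Since $p_x>0$ a.e.\ in the annulus and $v$ is continuous, $v=v(x)$ on every small annulus about $x$. The set of maximum points is then a nonempty, open, and compact proper subset of the connected space $X$, which is impossible. The same argument applies to $-v$. Hence $u=w$ in $U$, and $u$ is harmonic.
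\end{proof}

We close with examples that show the scope and the limits of the results.

\begin{example}
Let $X=\R^n$ with the Euclidean metric and Lebesgue measure. Let $\scal{du}{dv}=A\nabla u\cdot\nabla v$, where $A$ is bounded, measurable, symmetric, and uniformly elliptic. By Theorem~\ref{thm:balls}, the elliptic measure of almost every ball about $x_0$ is equivalent to surface measure, with a kernel in $L^2$. The function $|x-x_0|$ has no critical points, so \eqref{eq:hadamard} holds for all radii, with $\teta=A\nu\cdot\nu$ and $\nu=(x-x_0)/|x-x_0|$.

For $n=2$, one can choose $A$ so that the elliptic measure of the unit disc is singular with respect to arc length \cite{CFK}. All balls in this space are regular in the sense of \cite{MMS}. So in Theorem~\ref{thm:balls}, ``almost every ball'' cannot be replaced by ``every regular ball''.
\end{example}

\begin{example}
The exponent $2$ cannot be replaced by any $p>2$. Given such a $p$, choose $\alpha\in(\pi,2\pi)$ with $p(1-\pi/\alpha)\ge1$. Let $W\subset\R^2$ be a polygon that is star-shaped with respect to a disc about $0$ and has an interior angle $\alpha$. If $j_W$ is its Minkowski functional, then $\Psi(x)=j_W(x)x/|x|$ is a bi-Lipschitz map of $\R^2$ onto itself.

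Equip $\R^2$ with the geodesic metric $|\Psi(x)-\Psi(y)|$, Lebesgue measure, and the usual gradient. Then $B_r(0)=rW$, its perimeter measure is comparable to arc length, and harmonicity has its classical meaning. At a small distance $s$ from the corner, the Poisson kernel is comparable to $s^{\pi/\alpha-1}$. So it fails to be in $L^p$ for every $r>0$.
\end{example}

\begin{example}
In the first Heisenberg group, the geodesic distance from the origin is smooth off the vertical axis, with horizontal gradient of length one. Its critical points therefore lie on that axis, which has zero $2$-capacity. Thus \eqref{eq:hadamard} holds for all pairs of concentric balls.

Some hypothesis on critical points is needed. Let $X$ be a circle of length $2$ with a half-line attached at $x_0$, with length measure and $\pip=d(x_0,\cdot)$. For $t<1$ the sphere has three points, $K_t(x_0,\cdot)=1/3$, and $G_t(x_0,x_0)=t/3$. For $t>1$ it has one point, $K_t(x_0,\cdot)=1$, and $G_t(x_0,x_0)=t$. If $r<1<R$ and $x=y=x_0$, the left side of \eqref{eq:hadamard} exceeds the right side by $2/3$. The only critical point is the antipode of $x_0$, and it has positive capacity.
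\end{example}

\begin{thebibliography}{HKLL}

\bibitem[A]{A} L. Ambrosio. {\it Fine properties of sets of finite perimeter in doubling metric measure spaces,} Set-Valued Anal. {\bf 10} (2002), 111--128.

\bibitem[BK]{BK} M. I. Belishev and D. V. Korikov. {\it N-transform and factorization of the DN-map,} arXiv:2606.15895.

\bibitem[BM]{BM} M. Biroli and U. Mosco. {\it A Saint-Venant type principle for Dirichlet forms on discontinuous media,} Ann. Mat. Pura Appl. {\bf 169} (1995), 125--181.

\bibitem[BB]{BB} A. Bj\"orn and J. Bj\"orn. {\it Nonlinear Potential Theory on Metric Spaces,} EMS Tracts in Mathematics {\bf 17}, 2011.

\bibitem[BBS]{BBS} A. Bj\"orn, J. Bj\"orn, and N. Shanmugalingam. {\it The Dirichlet problem for $p$-harmonic functions on metric spaces,} J. Reine Angew. Math. {\bf 556} (2003), 173--203.

\bibitem[BMS]{BMS} J. Bj\"orn, P. MacManus, and N. Shanmugalingam. {\it Fat sets and pointwise boundary estimates for $p$-harmonic functions in metric spaces,} J. Anal. Math. {\bf 85} (2001), 339--369.

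\bibitem[BPS]{BPS} E. Bru\`e, E. Pasqualetto, and D. Semola. {\it Constancy of the dimension in codimension one and locality of the unit normal on ${\rm RCD}(K,N)$ spaces,} arXiv:2109.12585.

\bibitem[BCM]{BCM} V. Buffa, G. E. Comi, and M. Miranda Jr. {\it On $BV$ functions and essentially bounded divergence-measure fields in metric spaces,} Rev. Mat. Iberoam. {\bf 38} (2022), 883--946.

\bibitem[CFK]{CFK} L. Caffarelli, E. Fabes, and C. Kenig. {\it Completely singular elliptic-harmonic measures,} Indiana Univ. Math. J. {\bf 30} (1981), 917--924.

\bibitem[C]{C} J. Cheeger. {\it Differentiability of Lipschitz functions on metric measure spaces,} Geom. Funct. Anal. {\bf 9} (1999), 428--517.

\bibitem[CTZ]{CTZ} G.-Q. Chen, M. Torres, and W. P. Ziemer. {\it Gauss--Green theorem for weakly differentiable vector fields, sets of finite perimeter, and balance laws,} Comm. Pure Appl. Math. {\bf 62} (2009), 242--304.

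\bibitem[CM]{CM} G. E. Comi and V. Magnani. {\it The Gauss--Green theorem in stratified groups,} Adv. Math. {\bf 360} (2020), 106916.

\bibitem[Da]{Da} B. E. J. Dahlberg. {\it Estimates of harmonic measure,} Arch. Rational Mech. Anal. {\bf 65} (1977), 275--288.

\bibitem[De]{De} M. N. Demchenko. {\it On a partially isometric transform of divergence-free vector fields,} J. Math. Sci. {\bf 166} (2010), 11--22.

\bibitem[FHK]{FHK} B. Franchi, P. Haj\l asz, and P. Koskela. {\it Definitions of Sobolev classes on metric spaces,} Ann. Inst. Fourier {\bf 49} (1999), 1903--1924.

\bibitem[GH]{GH} A. Grigor'yan and J. Hu. {\it Heat kernels and Green functions on metric measure spaces,} Canad. J. Math. {\bf 66} (2014), 641--699.

\bibitem[HK]{HK} H. Hakkarainen and J. Kinnunen. {\it The BV-capacity in metric spaces,} Manuscripta Math. {\bf 132} (2010), 51--73.

\bibitem[HKLL]{HKLL} H. Hakkarainen, J. Kinnunen, P. Lahti, and P. Lehtel\"a. {\it Relaxation and integral representation for functionals of linear growth on metric measure spaces,} Anal. Geom. Metr. Spaces {\bf 4} (2016), 288--313.

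\bibitem[HMP]{HMP} H. Hedenmalm, P. Mozolyako, and D. Panov. {\it Discrete Gaussian free field via Hadamard's formula,} arXiv:2603.14776.

\bibitem[HN]{HN} H. Hedenmalm and P. J. Nieminen. {\it The Gaussian free field and Hadamard's variational formula,} Probab. Theory Related Fields {\bf 159} (2014), 61--73.

\bibitem[JK]{JK} D. Jerison and C. Kenig. {\it The Dirichlet problem in nonsmooth domains,} Ann. of Math. {\bf 113} (1981), 367--382.

\bibitem[KP]{KP} C. Kenig and J. Pipher. {\it The Dirichlet problem for elliptic equations with drift terms,} Publ. Mat. {\bf 45} (2001), 199--217.

\bibitem[KS]{KS} J. Kinnunen and N. Shanmugalingam. {\it Regularity of quasi-minimizers on metric spaces,} Manuscripta Math. {\bf 105} (2001), 401--423.

\bibitem[MMS]{MMS} N. Marola, M. Miranda Jr., and N. Shanmugalingam. {\it Boundary measures, generalized Gauss--Green formulas, and mean value property in metric measure spaces,} arXiv:1304.4352.

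\bibitem[Mr]{Mr} M. Miranda Jr. {\it Functions of bounded variation on ``good'' metric spaces,} J. Math. Pures Appl. {\bf 82} (2003), 975--1004.

\bibitem[MM]{MM} L. Modica and S. Mortola. {\it Construction of a singular elliptic-harmonic measure,} Manuscripta Math. {\bf 33} (1980), 81--98.

\bibitem[TZ]{TZ} T. Toro and Z. Zhao. {\it Boundary rectifiability and elliptic operators with $W^{1,1}$ coefficients,} arXiv:1708.00539.

\end{thebibliography}

\end{document}
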